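\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[square,numbers,sort&compress]{natbib}

\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}
\newcommand{\Slash}[1]{{\ooalign{\hfil/\hfil\crcr$#1$}}}
\newcommand{\Disc}{\mathop{\rm Disc}}

\begin{document}
\title{Magnetic interaction in kaon photoproduction\\
from the anomaly and hyperon beta decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
We extend the magnetic amplitude induced by the Wess-Zumino-Witten term in
$\gamma p\to K^+\Lambda$ from one loop to all orders in $K\pi$ and $K\eta$
rescattering. We show that in this reaction the anomalous vertex couples the
photon and the kaon to the two-meson part of the vector current of hyperon beta
decay. Under stated dispersive assumptions, the anomalous loops and the $K^*$
exchange then combine into a linear function of $t$ times the weak
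$p\to\Lambda$ form factors, with no renormalization scale, cutoff or fitted
coupling. With lattice form factors, the result accounts for the size of the
large phenomenological $K^*$ couplings. For the $t$-channel amplitude we prove
that the photon asymmetry is positive above an explicit energy and grows with
energy.

\vspace*{1cm}

Reactions that create a strange quark pair test how far flavor and chiral
symmetries connect different hadronic processes. If the connection works,
couplings determined in hyperon interactions or decays should also describe
kaon photoproduction. This has been difficult to achieve for the $K^*$
exchange. In isobar and Regge analyses its couplings are usually fitted to the
photoproduction data themselves~\cite{Lee,Guidal,Skoupil}; see
Ref.~\cite{review} for a recent review of the field.

The difficulty is seen clearly in the reaction
\beq
\gamma(k)+p(p)\to K^+(k')+\Lambda(p')
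\label{reaction}
\eeq
with linearly polarized photons. Let $\sigma_\perp$ and $\sigma_\parallel$ be
the cross sections for polarization perpendicular and parallel to the reaction
plane. The photon asymmetry
\beq
A=\frac{\sigma_\perp-\sigma_\parallel}{\sigma_\perp+\sigma_\parallel}
\eeq
is driven negative by the electric $K$ exchange and positive by the magnetic
$K^*$ exchange. At forward angles LEPS finds that $A$ is positive and rises
with energy~\cite{LEPS}. A Born calculation with the microscopic $K^*$
couplings of Ref.~\cite{Reuber} gives the opposite sign~\cite{ONH}. The
couplings fitted in Ref.~\cite{Lee} are up to five times larger than the
microscopic ones, as shown in Table~\ref{couplings}.

\begin{table}[tbp]
\caption{$K^*$ couplings. The phenomenological~\cite{Lee} and
microscopic~\cite{Reuber} values are those compiled in Ref.~\cite{ONH}. The
last three columns give the magnitudes that a Born term with the background
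cutoff of Ref.~\cite{Lee} needs in order to equal Eq.~(\ref{main}) at the
stated $t$ (in GeV$^2$). The ranges correspond to Eq.~(\ref{range}).}
\begin{center}
\begin{tabular}{cccccc}
\hline
 & Phenom. & Microscopic & \multicolumn{3}{c}{This work} \\
 & & & $t=-0.1$ & $t=-0.3$ & $t=-0.5$ \\
\hline
$g^V_{K^*N\Lambda}$ & $-25.21$ & $-5.63$  & 15--26 & 20--36 & 25--49 \\
$g^T_{K^*N\Lambda}$ & $33.13$  & $-18.34$ & 18--30 & 20--37 & 22--44 \\
$g^V_{K^*N\Sigma}$  & $-15.33$ & $-3.25$  & 9--15  & 12--22 & 15--29 \\
$g^T_{K^*N\Sigma}$  & $-29.67$ & $7.86$   & 14--24 & 16--30 & 18--36 \\
\hline
\end{tabular}
\end{center}
\label{couplings}
\end{table}

Ozaki, Nagahiro and Hosaka~\cite{ONH} suggested that the Wess-Zumino-Witten
(WZW) term~\cite{WZW} supplies the missing magnetic strength. They added a
$K^+\pi^0$ loop to the Born diagrams and obtained a positive asymmetry. Their
loop, however, depends on a renormalization scale $\mu$ and is multiplied by an
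adjusted form factor. It also omits the $K\pi$ interaction, so that its
relation to the $K^*$ remains open. (A different remedy, the addition of
$K_2^*$ exchange, was later studied in a Regge model~\cite{Yu}.)

In this paper we sum the anomalous loops and the $K^*$ exchange together. The
two magnetic amplitudes $H_{1,2}$, defined in Eq.~(\ref{Hdef}) below, become
\beq
H_i(t)=R(t)\,F_i(t)\, ,\qquad
R(t)=\kappa+(\kappa_*-\kappa)\frac{t}{m_{K^*}^2}\, .
\label{main}
\eeq
Here $F_{1,2}$ are the vector form factors of $\Lambda$ beta decay, $\kappa$ is
given by the anomaly, and $\kappa_*$ by the decays of the $K^*$. This improves
on the one-loop result in three ways. First, it includes all two-meson
rescattering and the full coupling of the meson pair to the baryons, without
double counting. Second, it contains no scale $\mu$, no cutoff and no input from
photoproduction. Third, it gives a quantitative account of the mismatch in
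Table~\ref{couplings}, and it allows the sign of $A$ to be established
analytically.

We add two remarks before the derivation. The first concerns earlier work.
Gourdin, Luri\'e and Martin~\cite{GLM} and Ball~\cite{Ball} expressed two-pion
exchange in pion photoproduction through nucleon form factors, with the
$\gamma3\pi$ strength as a parameter, and we use their idea. Writing an
anomalous amplitude as a polynomial times a meson form factor is familiar from
$\eta\to\pi\pi\gamma$~\cite{Stollenwerk}. The anomaly was connected with the
$K^*$ radiative coupling in a dispersive study of
$\gamma K\to K\pi$~\cite{DSK}, which does not involve baryons. For
reaction~(\ref{reaction}) there are two coupled channels, and Watson's theorem
does not by itself make the two sets of amplitudes proportional. The additional
ingredient is the flavor identity (\ref{identity}). To our knowledge,
Eq.~(\ref{main}) and its consequences for kaon photoproduction are new.

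The second remark concerns the status of the result. The flavor identity is
exact, whereas Eq.~(\ref{main}) uses three assumptions.
\begin{itemize}
\item[(i)] $H_i(t)\to0$ for $|t|\to\infty$, so that there is no pointlike
magnetic $\gamma KN\Lambda$ coupling.
\item[(ii)] The mesonic $P$ wave of the photon is the unitarized sum of the WZW
vertex and a $K^*$ pole, which are the two mechanisms of Ref.~\cite{ONH}. The
bare $K^*$ couples to two mesons with SU(3) symmetry and dominates their vector
form factors. The precise statement is Eq.~(\ref{av}).
\item[(iii)] States of three or more mesons can be neglected in the dispersion
integral (\ref{remainder}) for the difference $H_i-RF_i$.
\end{itemize}
Equation~(\ref{main}) is therefore not a low-energy theorem of QCD. We estimate
the corrections below.

We begin the formulation with the structure of the amplitude. Let
$\Delta=p'-p$, $t=\Delta^2$, $P=p+p'$, $s=W^2=(k+p)^2$ and
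$M_\pm=M_\Lambda\pm M_N$. For photon polarization $\varepsilon$ we define
\beq
w^\sigma=\epsilon^{\mu\nu\rho\sigma}k_\mu\varepsilon_\nu k'_\rho\, ,\qquad
w\cdot\Delta=0\, .
\eeq
The exchange of a $J^P=1^-$ system in the $t$ channel has the form
\beq
{\cal M}_{\rm mag}=w_\mu\,\bar u(p')\Big[\gamma^\mu H_1(t)
+\frac{i\sigma^{\mu\nu}\Delta_\nu}{M_+}H_2(t)\Big]u(p)\, .
\label{Hdef}
\eeq
The matrix element $\langle\Lambda|w_\mu\bar s\gamma^\mu u|p\rangle$ has the same
form with $H_i$ replaced by $F_i$; the third vector form factor drops out since
$w\cdot\Delta=0$. The $K^*$ Born term of Ref.~\cite{ONH} is, up to a common
sign,
\beq
H^{\rm Born}_{1,2}=\frac{g_{\gamma KK^*}\,g^{V,T}_{K^*N\Lambda}}{m_{K^*}^2-t}\,
{\cal F}(t;m_{K^*})\, ,\qquad
{\cal F}(t;m)=\frac{\Lambda_c^4}{\Lambda_c^4+(m^2-t)^2}\, ,
\label{Born}
\eeq
with $g_{\gamma KK^*}=0.254$ GeV$^{-1}$ from $K^{*+}\to K^+\gamma$.

The WZW coupling of a photon to three octet mesons is
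\beq
{\cal L}=i\sqrt2\,C\,\epsilon^{\mu\nu\rho\sigma}A_\mu\,
{\rm tr}\,(Q\,\partial_\nu\Phi\,\partial_\rho\Phi\,\partial_\sigma\Phi)\, ,
\qquad C=\frac{e}{4\pi^2f_\pi^3}\, ,
\eeq
where $Q={\rm diag}(2,-1,-1)/3$, and $C=9.54$ GeV$^{-3}$ for $f_\pi=93$ MeV.
The entries we need are $\Phi_{11}=\pi^0/\sqrt2+\eta/\sqrt6$,
$\Phi_{33}=-2\eta/\sqrt6$, $\Phi_{12}=\pi^+$, $\Phi_{13}=K^+$ and
$\Phi_{23}=K^0$. The outgoing kaon is created by $\Phi_{31}=K^-$. A cyclic
permutation of the three derivatives is even, so the terms containing this
field are
\beq
i\sqrt2\,C\,\epsilon^{\mu\nu\rho\sigma}A_\mu\,\partial_\nu K^-
\sum_{j=1}^3(Q_1+Q_3+Q_j)\,\partial_\rho\Phi_{1j}\,\partial_\sigma\Phi_{j3}\, .
\label{weights}
\eeq
The three weights are $(1,0,0)$. Let us write
$\langle a,b\rangle_\sigma=i(b\,\partial_\sigma a-a\,\partial_\sigma b)$, for
which $\epsilon^{\mu\nu\rho\sigma}\partial_\rho\langle a,b\rangle_\sigma
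=-2i\epsilon^{\mu\nu\rho\sigma}\partial_\rho a\,\partial_\sigma b$.
An integration by parts turns Eq.~(\ref{weights}) into
\beq
\frac{C}{\sqrt2}\,\epsilon^{\mu\nu\rho\sigma}\partial_\mu A_\nu\,
\partial_\rho K^-\,O_\sigma\, ,\qquad
O=\frac{\langle\pi^0,K^+\rangle}{\sqrt2}
+\frac{\langle\eta,K^+\rangle}{\sqrt6}\, .
\eeq
On the other hand, the two-meson part of the Noether current
$\bar s\gamma_\sigma u$ is
\beq
J=\sum_j\langle\Phi_{1j},\Phi_{j3}\rangle
=\frac{\langle\pi^0,K^+\rangle}{\sqrt2}+\langle\pi^+,K^0\rangle
+\frac{3\langle\eta,K^+\rangle}{\sqrt6}\, .
\eeq
In the difference
$E=3O-J=\sqrt2\langle\pi^0,K^+\rangle-\langle\pi^+,K^0\rangle$ the $\eta$
cancels. What remains is orthogonal to the isospin-$1/2$ $K\pi$ combination in
$J$, and hence has isospin $3/2$. The vertex is thus
\beq
\kappa_0\,\epsilon^{\mu\nu\rho\sigma}\partial_\mu A_\nu\,\partial_\rho K^-\,
(J_\sigma+E_\sigma)\, ,\qquad
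\kappa_0=\frac{C}{3\sqrt2}=2.25\ {\rm GeV}^{-3}.
\label{identity}
\eeq
Isospin conservation gives $\langle\Lambda|E_\sigma|p\rangle=0$. Consequently,
{\it every diagram in which the photon and the outgoing kaon meet at this
vertex equals $\kappa_0w^\sigma$ times the same diagram with the weak current
$J_\sigma$ inserted}, once the charge states are summed. This holds for any
isospin-invariant strong interaction, whatever the SU(3) breaking in its masses
and couplings.

The agreement of the $K\pi$ and $K\eta$ coefficients reflects a $U$-spin
selection rule~\cite{LLM}. A $P$-wave meson pair belongs to
$8\oplus10\oplus\overline{10}$. At charge and hypercharge $+1$, the member of
the $10$ has isospin $3/2$. The member of the $\overline{10}$ has $U=3/2$ and
cannot couple to $\gamma K^+$, which has $U=1/2$. Only the octet is left. For
$K^0$ production the weights in Eq.~(\ref{weights}) would be $(0,-1,-1)$, and
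the two channels would have different coefficients.

Let us first see why one loop is not enough. Consider the triangle diagram of
Ref.~\cite{ONH}, with an internal baryon of mass $M_B$ and momentum $l$, and
with pseudovector couplings $g_a/(M_N+M_B)$ and $g_b/(M_\Lambda+M_B)$. Put
$D=(M_N+M_B)(M_\Lambda+M_B)$. Up to a sign the diagram is
\beq
\frac{Cg_ag_b}{2D}\int\frac{d^4l}{i(2\pi)^4}\,
\frac{w\cdot(P-2l)\;\bar u(p')\,N\,u(p)}
{[(p-l)^2-m_a^2]\,[(p'-l)^2-m_b^2]}\, ,
\eeq
where $\{m_a,m_b\}=\{m_\pi,m_K\}$ and, by the Dirac equation,
\beq
N=\frac{(M_\Lambda-\Slash{l})(\Slash{l}-M_B)(M_N-\Slash{l})}{l^2-M_B^2}
=D\,\frac{\Slash{l}-M_B}{l^2-M_B^2}+\Slash{l}-M_+-M_B\, .
\eeq
Since $w\cdot\Delta=0$, the only divergences are in the $g^{\mu\nu}$ parts of
the rank-two triangle and bubble integrals. In units of $1/16\pi^2$ these
contain $\frac14\ln\mu^2$ and $\frac14(m_\pi^2+m_K^2-t/3)\ln\mu^2$,
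respectively. Therefore $H_2$ is finite, while
\beq
\Big|\frac{\partial H_1^{\rm loop}}{\partial\ln\mu}\Big|
=\frac{C|g_ag_b|}{32\pi^2}\Big[1+\frac{m_\pi^2+m_K^2-t/3}{D}\Big]\, .
\eeq
For the proton loop, with $g_{\pi NN}=13.2$ and $g_{KN\Lambda}=-12.65$, this is
$5.4$ GeV$^{-3}$ at $t=0$. The $\Sigma^0$ loop, with $g_{KN\Sigma}=5.92$ and
$|g_{\pi\Lambda\Sigma}|\le g_{\pi NN}$, is less than half as large and cannot
cancel it. For comparison, the microscopic $K^*$ pole without a form factor
gives $|H_1(0)|=1.8$ GeV$^{-3}$. A 40\% increase of $\mu$ shifts the proton
loop by this whole amount. At one loop, the magnetic strength is thus set by
the choice of subtraction.

We now include the rescattering. Label the isospin-$1/2$ $K\pi$ state and the
$K\eta$ state by $c=1,2$, with meson momenta $q_1$ and $q_2$. The operator
$w_\mu\bar s\gamma^\mu u$ annihilates the pair with amplitude
$v_c(t)\,w\cdot(q_1-q_2)$. The $P$-wave amplitude for $\gamma+c\to K^+$ has the
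same kinematic structure, $a_c(t)\,w\cdot(q_1-q_2)$. Cutting the two meson
lines therefore gives
\beq
\Disc F_i=\sum_c b_{ic}(t)\,v_c(t-i0)\, ,\qquad
\Disc H_i=\sum_c b_{ic}(t)\,a_c(t-i0)\, ,
\label{cut}
\eeq
with the same kernel $b_{ic}$. This kernel consists of the phase space and the
full $p\bar\Lambda\to c$ amplitude, including the exchange of any baryon. We
shall not need to compute it.

The vectors $a$ and $v$ obey the same unitarity relation,
$a(t+i0)=S(t)\,a(t-i0)$, where the $2\times2$ matrix $S$ describes $P$-wave
meson scattering. Let $\Omega(t)$ be the invertible Muskhelishvili-Omn\`es
solution of this relation with $\Omega(0)=1$~\cite{Omnes}. Then $\Omega^{-1}a$
and $\Omega^{-1}v$ have no right-hand cut. For polynomially bounded amplitudes
driven by contact and pole terms there is no other cut, so both are
polynomials. The driving terms in assumption (ii) are
\beq
v^{(0)}=n\,\frac{m_0^2}{m_0^2-t}\, ,\qquad
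a^{(0)}=n\Big[\kappa+\frac{d\,t}{m_0^2-t}\Big]
=v^{(0)}\Big[\kappa+(d-\kappa)\frac{t}{m_0^2}\Big]\, .
\eeq
Here $n$ is the vector of tree-level matrix elements of $J$, $m_0$ is the bare
$K^*$ mass, and $d$ is a constant. The contact term is parallel to $n$ by
Eq.~(\ref{identity}), and the pole term is so because the $K^*$ is an octet.
The pole term in $a^{(0)}$ is subtracted at $t=0$, because the anomaly fixes
the {\it total} amplitude there, $\kappa=\kappa_0$ at leading chiral order.
This subtraction removes the double counting. Unitarization keeps the
numerators as the polynomials and replaces the common factor
$m_0^2/(m_0^2-t)$ by $\Omega$:
\beq
v(t)=\Omega(t)\,n\, ,\qquad a(t)=R(t)\,\Omega(t)\,n\, ,
\label{av}
\eeq
with $R$ linear and $R(0)=\kappa$.

The slope of $R$ follows from the physical $K^*$ pole, whose width we neglect
in this step. The residues of $a_c$ and $v_c$ share the coupling of the $K^*$
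to the state $c$. The remaining factors are $g_{\gamma KK^*}$ and
$f_{K^*}m_{K^*}$, where $f_{K^*}=0.204$ GeV is the decay constant~\cite{BSZ}
and $m_{K^*}=0.892$ GeV. Hence
\beq
R(m_{K^*}^2)=\kappa_*=\frac{g_{\gamma KK^*}}{f_{K^*}m_{K^*}}
=1.40\ {\rm GeV}^{-3}.
\eeq
The decay rates do not fix the sign of $\kappa_*/\kappa_0$; we take it
positive, as in vector meson dominance.

The weak form factors satisfy $tF_i(t)\to0$ at large $|t|$~\cite{LB}. By
assumption (i), $H_i-RF_i$ then vanishes at infinity, and Cauchy's theorem
gives
\beq
H_i(t)-R(t)F_i(t)=\frac{1}{2\pi i}\int dt'\,
\frac{\Disc H_i(t')-R(t')\Disc F_i(t')}{t'-t}\, .
\label{remainder}
\eeq
By Eqs.~(\ref{cut}) and (\ref{av}), the two-meson part of the numerator is
$\sum_c b_{ic}(a_c-Rv_c)=0$. An anomalous threshold from baryon exchange does
not affect this cancellation. It arises from continuing the integral in
$M_\Lambda$, which deforms the contour but leaves $a-Rv=0$ unchanged. The other
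states are dropped by assumption (iii). The right-hand side thus vanishes, and
we obtain Eq.~(\ref{main}).

The crossed-channel cuts of $\gamma K\to K\pi$, which are absent in (ii), could
be restored by inserting the amplitudes of Ref.~\cite{DSK} into
Eq.~(\ref{remainder}); we have not done this. Two other corrections can be
estimated simply. One is SU(3) breaking of the anomaly. The replacement
$f_\pi^3\to f_\pi f_K^2$ with $f_K/f_\pi=1.193$, discussed in Ref.~\cite{DSK},
lowers $\kappa$ to $1.58$ GeV$^{-3}$. The other is the contribution of heavy
states. Let us represent the spectrum by a narrow $K^*$ and one more pole at
mass $m'$, whose $\gamma K$ and current couplings have an arbitrary ratio $r$.
The asymptotic conditions then imply
$F_1\propto[(m_{K^*}^2-t)(m'^2-t)]^{-1}$ and
\beq
\frac{H_1(t)}{F_1(t)}=\kappa_*+(\kappa_*-r)\,
\frac{m_{K^*}^2-t}{m'^2-m_{K^*}^2}\, .
\eeq
This is again of the form (\ref{main}). For $0\le r\le\kappa_*$ and
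$m'\ge1.45$ GeV, its value at $t=0$ lies between $1.40$ and $2.25$ GeV$^{-3}$.
We therefore give all results for the range
\beq
\kappa_*\le\kappa\le\kappa_0\, ,
\label{range}
\eeq
which covers both effects. It is an estimate of the uncertainty, not a rigorous
bound.

Next we compare with the coupling constants. A lattice calculation at physical
quark masses and one lattice spacing~\cite{lattice}, as tabulated in
Ref.~\cite{Salam}, gives $|f_1|=1.185(6)$ and $|f_2|=0.821(19)$ at $t=0$, with
$f_2/f_1>0$. The radii are $\langle r^2\rangle M_\Lambda^2=9.50(28)$ and
$17.0(2.3)$. In our normalization $F_1=f_1$ and $F_2=f_2M_+/M_\Lambda$. For
$t\le0$ we use dipoles with these values and slopes,
\beq
|F_1|=\frac{1.185}{(1-t/M_1^2)^2}\, ,\qquad
|F_2|=\frac{1.51}{(1-t/M_2^2)^2}\, ,
\label{dipole}
\eeq
where $M_1^2=1.57$ GeV$^2$ and $M_2^2=0.88$ GeV$^2$. Equating
Eqs.~(\ref{main}) and (\ref{Born}) gives the couplings that a Born model would
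need,
\beq
|g^{V,T}_{\rm eff}(t)|=\frac{(m_{K^*}^2-t)\,R(t)\,|F_{1,2}(t)|}
{g_{\gamma KK^*}\,{\cal F}(t;m_{K^*})}\, .
\eeq
They are listed in Table~\ref{couplings} for $\Lambda_c=0.8$ GeV, the
background cutoff of Ref.~\cite{Lee}. Our derivation also applies to the
isospin-$1/2$ exchange in $K^+\Sigma^0$ production. There we use the SU(3) value
$|F_1(0)|=1/\sqrt2$ and the ratio $f_2/f_1=-0.97(14)$ from $\Sigma^-$
decay~\cite{PDG}, that is $F_2(0)/F_1(0)=-1.73$. We assume the same dipole
masses.

At $t=-0.3$ GeV$^2$, which is typical of the LEPS data, the magnitudes of all
four fitted couplings lie in our ranges, the last one at the edge. Fitted
couplings vary considerably between analyses, so this tests their size only.
Our signs of $g^T/g^V$ agree with the microscopic column and are opposite to
the tabulated phenomenological ones. The difference
$\sigma_\perp-\sigma_\parallel$ computed below does not depend on this sign.

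The origin of the large factor can now be identified. The lattice slope of
$F_1$ is $1.27$ GeV$^{-2}$, close to $1/m_{K^*}^2=1.26$ GeV$^{-2}$. Pole
dominance then gives the on-shell coupling
$|g^V_{K^*N\Lambda}|\simeq|F_1(0)|m_{K^*}/f_{K^*}=5.2$, which is near the
microscopic value. At $t=-0.3$ GeV$^2$ our $H_1$ is $0.9$ to $1.6$ times the
undamped microscopic pole. The Born model instead suppresses that pole by
$1/{\cal F}=3.9$. Most of the mismatch therefore compensates for a form factor
that is too soft, and the anomaly accounts for at most a factor of about $1.6$.

Finally we turn to the asymmetry. We add to Eq.~(\ref{Hdef}) the kaon pole with
its minimal gauge-invariant completion,
\beq
{\cal M}_K=2ie\,G(t)\,\bar u(p')\gamma_5u(p)
\Big[\frac{k'\cdot\varepsilon}{t-m_K^2}
+\frac{p\cdot\varepsilon}{s-M_N^2}\Big]\, ,
\eeq
where $G=g_{KN\Lambda}{\cal F}(t;m_K)$. We call
${\cal M}_{\rm mag}+{\cal M}_K$ the $t$-channel amplitude. It is meant for
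forward angles, and it leaves out nucleon resonances and the remaining $s$- and
$u$-channel Born terms.

For unpolarized baryons the two parts do not interfere, because the trace
contains $\gamma_5$ and at most three other Dirac matrices. Indeed, by the
Gordon identity the bracket in Eq.~(\ref{Hdef}) equals
$(H_1+H_2)\gamma^\mu-H_2P^\mu/M_+$. The spin sums for the structures
$\Slash{w}\Slash{w}$, $\Slash{w}\,1$ and $1\,1$ are
$2(w\cdot P)^2-2w^2(M_-^2-t)$, $2M_+\,w\cdot P$ and $2(M_+^2-t)$. The
spin-averaged square is therefore
\beq
\overline{|{\cal M}_{\rm mag}|^2}
=(w\cdot P)^2\Big(H_1^2-\frac{t}{M_+^2}H_2^2\Big)
-w^2(M_-^2-t)(H_1+H_2)^2\, .
\eeq
For both polarizations $w^2=-(m_K^2-t)^2/4$. Let
$p_T=|{\bf k}'|\sin\theta$ be the transverse momentum of the kaon in the
center-of-mass frame. Then $(w\cdot P)^2$ equals $(s-M_N^2)^2p_T^2$ for
perpendicular polarization and vanishes for parallel polarization. The kaon
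term contributes only to the latter. The squared amplitudes are thus
$p_T^2X+Z$ and $p_T^2Y+Z$, respectively, where
\beq
X&=&(s-M_N^2)^2\Big(H_1^2-\frac{t}{M_+^2}H_2^2\Big)\, ,\qquad
Y=\frac{4e^2G^2(M_-^2-t)}{(m_K^2-t)^2}\, ,\nonumber\\
Z&=&\frac14(m_K^2-t)^2(M_-^2-t)(H_1+H_2)^2\, .
\eeq
Without any high-energy approximation we find
\beq
A=\frac{X-Y}{X+Y+2Z/p_T^2}\, ,
\label{asym}
\eeq
with
\beq
p_T^2=-t-\frac{(m_K^2-t)(M_+M_--t)}{s-M_N^2}
-\frac{M_N^2(m_K^2-t)^2}{(s-M_N^2)^2}\, .
\label{pT}
\eeq

The sign of $A$ can now be bounded at all angles at once. In the physical
region $t\le M_-^2<m_K^2$, so Eq.~(\ref{pT}) requires $t<0$, and then
$R(t)\ge\kappa$. Put $x=m_K^2-t$ and $x_0=m_K^2-M_-^2$. From
$(x-x_0)/x^2\le1/(4x_0)$ we have
\beq
\sqrt Y\le\frac{e|g_{KN\Lambda}|}{\sqrt{x_0}}\,{\cal F}(t;m_K)\, .
\eeq
The Schwarz inequality gives
$(M_1^2-m_K^2+x)^2\le[(M_1^2-m_K^2)^2+\Lambda_c^4](1+x^2/\Lambda_c^4)$.
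Together with Eq.~(\ref{dipole}) this implies
\beq
\sqrt X\ge(s-M_N^2)\,\kappa\,|F_1(t)|
\ge\frac{(s-M_N^2)\,\kappa\,|F_1(0)|\,M_1^4}{(M_1^2-m_K^2)^2+\Lambda_c^4}\,
{\cal F}(t;m_K)\, .
\eeq
The two bounds have the same $t$ dependence. Hence {\it the $t$-channel
amplitude has $A>0$ for all $0<\theta<\pi$ whenever}
\beq
\kappa\,(s-M_N^2)>\frac{e|g_{KN\Lambda}|\,[(M_1^2-m_K^2)^2+\Lambda_c^4]}
{|F_1(0)|\,M_1^4\sqrt{m_K^2-M_-^2}}\, .
\label{criterion}
\eeq
The proof does not use $F_2$. It holds for any $|F_1|$ lying above the dipole,
including a monopole with the same slope. Moreover, at fixed $t$ both $X$ and
$p_T^2$ increase with $s$, while $Y$ and $Z$ are constant. Since $X>Y$,
Eq.~(\ref{asym}) shows that {\it $A$ then increases with energy at fixed $t$}.
The sign and the rising trend are those reported by LEPS.

For $\Lambda_c=0.69$ and $0.88$ GeV, the cutoffs used in Ref.~\cite{ONH} with
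and without the loop, the right-hand side of Eq.~(\ref{criterion}) is below
$5.66$ and $6.72$ GeV$^{-1}$. The resulting energies are given in
Table~\ref{results}. With the anomaly strength $\kappa_0$ of Ref.~\cite{ONH},
the asymmetry is positive for all $W\ge1.97$ GeV with either cutoff.

\begin{table}[tbp]
\caption{Energy $W_0$ above which Eq.~(\ref{criterion}) guarantees $A>0$. The
last two columns are evaluated at $W=2.164$ GeV and $t=-0.3$ GeV$^2$
($\cos\theta=0.78$), with $\Lambda_c=0.69$ GeV. The cutoff enters only the kaon
term.}
\begin{center}
\begin{tabular}{ccccc}
\hline
$\kappa$ & \multicolumn{2}{c}{$W_0$ [GeV]} & $A$ & $d\sigma/d\cos\theta$ \\
{[GeV$^{-3}$]} & $\Lambda_c=0.69$ GeV & $\Lambda_c=0.88$ GeV & & [$\mu$b] \\
\hline
1.40 & 2.23 & 2.39 & 0.25 & 2.1 \\
1.58 & 2.12 & 2.27 & 0.39 & 2.7 \\
2.25 & 1.85 & 1.97 & 0.67 & 5.4 \\
\hline
\end{tabular}
\end{center}
\label{results}
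\end{table}

Table~\ref{results} also shows the asymmetry and the cross section
\beq
\frac{d\sigma}{d\cos\theta}=\frac{|{\bf k}'|}{64\pi s|{\bf k}|}
\big[p_T^2(X+Y)+2Z\big]
\eeq
at one forward point. There $A$ is positive over the whole range
(\ref{range}), whereas the microscopic Born term (\ref{Born}) with the same
cutoff gives $A\simeq-0.8$. The measured cross section is roughly
$2\ \mu$b~\cite{LEPS,CLAS}. It favors the lower part of the range, and at
$\kappa=\kappa_0$ the $t$-channel amplitude alone is clearly too large. We have
made no fit, and a detailed description of the data will require the nucleon
resonances.

In summary, the WZW vertex in $\gamma p\to K^+\Lambda$ acts as the two-meson
part of the strangeness-changing vector current. Under assumptions (i)--(iii),
this turns the scale-dependent loop and the $K^*$ Born term into the single
finite amplitude (\ref{main}), determined by the anomaly, the $K^*$ decays and
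the hyperon form factors. The amplitude has the strength of the
phenomenological $K^*$ term, and it leads to a positive asymmetry that rises
with energy. It can replace the two fitted $K^*N\Lambda$ couplings and their
form factor in isobar analyses, where Eq.~(\ref{range}) and the relation
$H_2/H_1=F_2/F_1$ can be tested.

\begin{thebibliography}{99}
\bibitem{Lee} F.~X.~Lee, T.~Mart, C.~Bennhold, H.~Haberzettl and L.~E.~Wright,
Nucl.\ Phys.\ A {\bf 695} (2001) 237 [nucl-th/9907119].
\bibitem{Guidal} M.~Guidal, J.~M.~Laget and M.~Vanderhaeghen,
Nucl.\ Phys.\ A {\bf 627} (1997) 645.
\bibitem{Skoupil} D.~Skoupil and P.~Byd\v{z}ovsk\'y, arXiv:1601.03840;
P.~Byd\v{z}ovsk\'y and D.~Skoupil, arXiv:1903.02292.
\bibitem{review} T.~Mart, J.~A.~Djaja and D.~S.~Carman, arXiv:2602.16230.
\bibitem{LEPS} M.~Sumihama {\it et al.} (LEPS),
Phys.\ Rev.\ C {\bf 73} (2006) 035214 [hep-ex/0512053].
\bibitem{Reuber} A.~Reuber, K.~Holinde and J.~Speth,
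Nucl.\ Phys.\ A {\bf 570} (1994) 543.
\bibitem{ONH} S.~Ozaki, H.~Nagahiro and A.~Hosaka,
Phys.\ Lett.\ B {\bf 665} (2008) 178 [arXiv:0710.5581].
\bibitem{WZW} J.~Wess and B.~Zumino, Phys.\ Lett.\ B {\bf 37} (1971) 95;
E.~Witten, Nucl.\ Phys.\ B {\bf 223} (1983) 422.
\bibitem{Yu} B.~G.~Yu, T.~K.~Choi and W.~Kim,
Phys.\ Lett.\ B {\bf 701} (2011) 332.
\bibitem{GLM} M.~Gourdin, D.~Luri\'e and A.~Martin,
Nuovo Cim.\ {\bf 18} (1960) 933.
\bibitem{Ball} J.~S.~Ball, Phys.\ Rev.\ {\bf 124} (1961) 2014.
\bibitem{Stollenwerk} F.~Stollenwerk, C.~Hanhart, A.~Kupsc, U.-G.~Mei{\ss}ner
and A.~Wirzba, Phys.\ Lett.\ B {\bf 707} (2012) 184.
\bibitem{DSK} M.~Dax, D.~Stamen and B.~Kubis,
Eur.\ Phys.\ J.\ C {\bf 81} (2021) 221 [arXiv:2012.04655].
\bibitem{LLM} C.~A.~Levinson, H.~J.~Lipkin and S.~Meshkov,
Phys.\ Lett.\ {\bf 7} (1963) 81; for the baryon antidecuplet,
M.~V.~Polyakov and A.~Rathke, Eur.\ Phys.\ J.\ A {\bf 18} (2003) 691.
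\bibitem{Omnes} N.~I.~Muskhelishvili, {\it Singular Integral Equations}
(Noordhoff, 1953); R.~Omn\`es, Nuovo Cim.\ {\bf 8} (1958) 316.
\bibitem{BSZ} A.~Bharucha, D.~M.~Straub and R.~Zwicky, JHEP {\bf 08} (2016) 098.
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky,
Phys.\ Rev.\ D {\bf 22} (1980) 2157.
\bibitem{lattice} S.~Bacchio and A.~Konstantinou, arXiv:2507.09970.
\bibitem{Salam} Q.~M.~U.~Salam and I.~Ahmed, arXiv:2610.35717, Table II.
\bibitem{PDG} S.~Y.~Hsueh {\it et al.}, Phys.\ Rev.\ D {\bf 38} (1988) 2056;
S.~Navas {\it et al.} (Particle Data Group),
Phys.\ Rev.\ D {\bf 110} (2024) 030001.
\bibitem{CLAS} R.~Bradford {\it et al.} (CLAS),
Phys.\ Rev.\ C {\bf 73} (2006) 035202.
\end{thebibliography}

\end{document}
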